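# Abelian instantons on $\mathbb C^3$ and $\mathcal O_{\mathbb{CP}^2}(-3)$ from polynomial potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fowdar constructed circle-invariant abelian $SU(3)$-instantons from the $k$-th eigenspace of $\mathbb{CP}^2$: on $\mathbb C^3$ for $k\ge1$, and on $\mathcal O_{\mathbb{CP}^2}(-3)$ for $k\equiv0,1\pmod 3$. We prove his theorem, including its explicit formulas, by one exterior derivative and a finite telescoping sum. We also correct the dimension of the resulting moduli space. In a separate section we remove the congruence condition and classify the invariant abelian instantons of polynomial growth.

## 1. Results and previous work

Fix $C\ge 0$. Let $X=\mathbb C^3$ if $C=0$, and $X=\mathcal O_{\mathbb{CP}^2}(-3)$ if $C>0$. Let $Z$ be the origin or the zero section, respectively. We give $X$ the flat metric or Calabi's metric [Ca]. Away from $Z$,
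$$g=\frac{r^6}{r^6-C}\,dr^2+\frac{r^6-C}{r^4}\,\theta^2+r^2g_0,\qquad \omega=r\,dr\wedge\theta+r^2\omega_0 .$$
Here $(g_0,\omega_0)$ is the Fubini–Study structure in which a line has area $\pi$, and $\theta$ is the Hopf connection form, with $d\theta=2\omega_0$. The circle acts by rotating the Hopf fibres. As in [F], we put $d^cf=df\circ J$.

We write $U(1)$-connections locally as real 1-forms $A$. An *instanton* is a smooth $U(1)$-connection whose curvature $dA$ has type $(1,1)$ and satisfies $dA\wedge\omega^2=0$.

Let $E_k$ be the space of real functions on $\mathbb{CP}^2$ with $\Delta_0F=4k(k+2)F$, where $\Delta_0=d^*d$. Fowdar's connections are
$$A=\kappa(r)F\,\theta-\Big(\int\frac{r^5\kappa}{r^6-C}\,dr\Big)d^cF,\qquad F\in E_k. \tag{1}$$

**Theorem 1** (Fowdar [F, Theorems 1.1 and 5.5], corrected as explained below). *Let $k\ge1$, and suppose that one of the following holds:*

* *(a) $C=0$ and $\kappa=r^{2k}$;*
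* *(b) $C>0$, $k\equiv0\pmod 3$ and $\kappa=(r^6-C)\,{}_2F_1\big(\frac{3-k}3,\frac{k+5}3;\frac53;\frac{r^6}C\big)$;*
* *(c) $C>0$, $k\equiv1\pmod 3$ and $\kappa=\frac{r^6-C}{r^4}\,{}_2F_1\big(\frac{1-k}3,\frac{k+3}3;\frac13;\frac{r^6}C\big)$.*

*Then, for a suitable constant of integration, (1) is an $S^1$-invariant instanton on all of $X$ for every $F\in E_k$. It is non-flat if $F\ne0$, and different $F$ give gauge-inequivalent instantons. The moduli space of these instantons is therefore the vector space $E_k$, which has dimension $(k+1)^3$.*

*For $k=0$ and $C>0$, the form $\ell\,C^{2/3}r^{-4}\theta$, with $\ell\in\mathbb Z$, defines an $S^1$-invariant instanton $B_\ell$ on the pullback of $\mathcal O(\ell)$ to $X$. It is non-flat if $\ell\neq0$.*

The last case is (1) with $F$ constant and $\kappa$ as in (c), since that expression equals $-Cr^{-4}$ at $k=0$.

**Two corrections.** In [F] the multiplicity $\dim E_k$, and hence the dimension of the moduli space, is given as $4(k+1)^3$. The factor 4 is an error. For example, $E_1$ is the space of trace-free Hermitian forms on $\mathbb C^3$, of dimension 8 rather than 32. Also, for $k=0$ the smooth forms $c\,d(r^{-4}\theta)$ do make up a vector space isomorphic to $E_0$, but only those with $c\in C^{2/3}\mathbb Z$ are curvatures of $U(1)$-connections on $X$. Both points are proved below.

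**Previous work.** The only earlier proof of Theorem 1 that I know is in [F]. It uses Kähler reduction to turn the instanton equations into a coupled system for a Higgs field and a family of connections on $\mathbb{CP}^2$. It then differentiates to eliminate the connections, separates variables, and returns to the first-order system to fix the constant of integration. Finally it transforms the equation for $\kappa$ into the hypergeometric equation and uses the known solutions.

Several ingredients of our proof are known.

* By the standard formula for a conformal change of Hermitian metric [K], $d^ch$ is an instanton whenever $h$ is a harmonic function on a Kähler manifold.
* Krishnan and Kuperstein [KS] computed the scalar Laplacian of this metric in order to solve for supergravity warp factors. I claim no novelty for separating variables in that Laplacian.
* Harmonic functions on asymptotically conical manifolds can also be obtained by weighted elliptic theory; see Conlon and Hein [CH]. That method does not give explicit formulas.
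* Correa [Co] uses radial potentials to construct Hermitian Yang–Mills connections over canonical bundles of flag varieties. This corresponds to the case $k=0$.

**What is new.** We prove Theorem 1 by taking the *integral* in (1), rather than $\kappa$, as the unknown. Calling it $u$, formula (1) becomes
$$A=-d^c(uF),$$
and $u$ is a polynomial in $r^2$. The type condition is then automatic, and smoothness along $Z$ is read off from a function. The condition on $k$ comes from the vanishing of $j(j-1)$ at $j=0,1$. No reduction theory, coupled system, theory of singular ODEs or elliptic estimate is needed.

Sections 2 and 3 contain the whole proof. Section 4 uses the same method to settle two further points: the case $k\equiv 2\pmod 3$, where [F] expected no global solutions, and whether the construction is exhaustive, which [F] left open.

## 2. Standard facts

**The function $x=r^2$.** On $\mathbb C^3\setminus0$ we have $\theta=-d^c\log|z|$. For $C>0$, the map $z\mapsto z^{\otimes3}$ identifies $(\mathbb C^3\setminus0)/\mathbb Z_3$ with $X\setminus Z$, and $|z|^6$ with the squared fibre norm. So for every $C\geq 0$ the function
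$$x=(|z|^6+C)^{1/3}$$
is smooth on $X$. Applying $d^c$ to $x^3-C=|z|^6$ gives
$$d^cx=-2V\theta,\qquad V=\frac{x^3-C}{x^2}. \tag{2}$$
Thus $\omega=\frac12dx\wedge\theta+x\omega_0$ has associated metric $dx^2/(4V)+V\theta^2+xg_0$. With $x=r^2$, this is the structure of Section 1.

**Eigenfunctions.** The eigenfunctions of $S^5$ are the restrictions of homogeneous harmonic polynomials, and degree $n$ gives eigenvalue $n(n+4)$ [BGM]. The Hopf map is a Riemannian submersion with geodesic fibres, so the eigenfunctions of $\mathbb{CP}^2$ are the circle-invariant ones. Hence the $E_k$ are all the eigenspaces, and $F\in E_k$ exactly when $|z|^{2k}F$ is a real harmonic polynomial of bidegree $(k,k)$ in $(z,\bar z)$.

Let $P_k$ be the space of all complex polynomials of bidegree $(k,k)$. Declare the monomials $z^\alpha\bar z^\beta$ orthogonal, with squared norms $\alpha!\beta!$. The adjoint of $\sum_i\partial_i\bar\partial_i:P_k\to P_{k-1}$ is then multiplication by $|z|^2$, which is injective. So the map is onto. Its kernel is closed under conjugation, and therefore
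$$\dim E_k=\binom{k+2}2^2-\binom{k+1}2^2=(k+1)^3. \tag{3}$$

## 3. Proof of Theorem 1

Primes denote derivatives in $x$.

**Step 1: the equation.** For a function $u(x)$ and $F\in E_k$, put $A=-d^c(uF)$. This form is $S^1$-invariant, and $dA$ has type $(1,1)$. By (2),
$$A=\kappa F\theta-u\,d^cF,\qquad \kappa=2Vu'. \tag{4}$$
This is (1), because $du/dr=2ru'=r^5\kappa/(r^6-C)$.

We have $\omega^2=x\,dx\wedge\theta\wedge\omega_0+x^2\omega_0^2$. Forms of degree greater than four on $\mathbb{CP}^2$ vanish, so
$$A\wedge\omega^2=2(x^3-C)u'F\;\theta\wedge\omega_0^2-xu\;dx\wedge\theta\wedge d^cF\wedge\omega_0 .$$
Apply $d$, and use $dd^cF\wedge\omega_0=\frac12(\Delta_0F)\,\omega_0^2$. The result is
$$dA\wedge\omega^2=2(L_ku)F\;dx\wedge\theta\wedge\omega_0^2,\qquad L_ku:=\big((x^3-C)u'\big)'-k(k+2)xu. \tag{5}$$
Since $X\setminus Z$ is dense, $A$ is an instanton on $X$ whenever $L_ku=0$ and $uF$ is smooth on $X$.

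**Step 2: polynomial solutions.** Let $k\ge1$. We have
$$L_kx^j=(j-k)(j+k+2)\,x^{j+1}-Cj(j-1)\,x^{j-2}.$$
If $C=0$, take $u=x^k/(2k)$. Then $L_ku=0$, and $uF$ is a polynomial on $\mathbb C^3$.

If $C>0$ and $k\equiv\varepsilon\pmod 3$ with $\varepsilon\in\{0,1\}$, take $u=\sum b_jx^j$, summed over $j=\varepsilon,\varepsilon+3,\dots,k$, where
$$b_\varepsilon=1,\qquad C(j+3)(j+2)\,b_{j+3}=(j-k)(j+k+2)\,b_j. \tag{6}$$
The sum $L_ku$ telescopes. Its two end terms vanish, because $j-k=0$ at the top and $j(j-1)=0$ at the bottom. The function $uF$ is smooth because $x$ and the bundle projection are smooth.

**Step 3: the moduli space.** The coefficient of $dx\wedge\theta$ in $dA$ is $\kappa'F$. Since $u$ has degree $k\geq 1$, the function $\kappa=2Vu'$ grows like $x^k$ and is not constant. So the linear map $F\mapsto dA$ is injective. Curvature is gauge-invariant for $U(1)$, so this proves non-flatness and inequivalence. The dimension is given by (3).

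**Step 4: the formulas for $\kappa$.** If $C=0$, then $\kappa=x^k=r^{2k}$. If $C>0$, then by (6) the ratio of consecutive terms of $u'=\sum_{j>0} jb_jx^{j-1}$ is
$$\frac{(j-k)(j+k+2)}{j(j+2)}\cdot\frac{x^3}C .$$
By definition, the terms of ${}_2F_1(\alpha,\beta;\gamma;y)$ have ratios $\frac{(m+\alpha)(m+\beta)}{(m+1)(m+\gamma)}\,y$ for $m\geq0$. Putting $j=3m+3$ gives the series in (b), and $u'$ then starts with a multiple of $x^2$. Putting $j=3m+1$ gives the series in (c), and $u'$ then starts with a constant. After rescaling $u$, the function $\kappa=2Vu'$ is therefore the stated one.

**Step 5: the case $k=0$.** Let $a=C^{1/3}>0$. The form $a^2x^{-2}\theta$ is (4) with $F=1$ and $(x^3-C)u'=a^2/2$. By (5), it satisfies the instanton equations off $Z$. By (2),
$$\ell a^2x^{-2}\theta=\ell\theta+\frac{\ell\,(x+a)}{2(x^2+ax+a^2)}\,d^cx .$$
The first term represents the pulled-back Fubini–Study connection of $\mathcal O(\ell)$, with curvature $2\ell\omega_0$. The second is a smooth invariant 1-form on $X$. Their sum $B_\ell$ is thus a smooth invariant connection, and it is an instanton by continuity.

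Its curvature has integral $2\pi\ell$ over a line in $Z$. So $B_\ell$ is non-flat for $\ell\ne0$, and no non-integral value of $\ell$ can give a $U(1)$-connection on $X$. ∎

## 4. Every eigenvalue occurs, and the list is complete

This section is not needed for Theorem 1. For $k\geq0$, put $u_k=x^k$ if $C=0$. If $C>0$, put
$$u_k=x^k\sum_{m\ge0}c_ms^m,\qquad c_m=\binom{k/3}{m}\binom{(k-1)/3}{m},\qquad s=1-\frac C{x^3}.$$
The variable $s$ is suggested by Pfaff's classical transformation of the hypergeometric series. Its advantage is that $0\le s<1$ on all of $X$.

**Theorem 2.**

*(i) For every $k\ge1$ and $F\in E_k$, the form $-d^c(u_kF)$ is an $S^1$-invariant instanton on $X$. Its curvature determines $F$.*

*(ii) Let $N\ge1$ be an integer. Every $S^1$-invariant instanton on $X$ whose curvature is $O(r^{2N-2})$ at infinity is gauge-equivalent to*
$$B_\ell-\sum_{k=1}^Nd^c(u_kF_k)$$
*for unique $\ell\in\mathbb Z$ and $F_k\in E_k$. The term $B_\ell$ is omitted if $C=0$.*

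*Proof of (i).* By Theorem 1 we may assume $C>0$. Writing $j=k-3m$, we have
$$9(m+1)^2c_{m+1}=j(j-1)\,c_m. \tag{7}$$
The series therefore converges for $|s|<1$, so $u_k$ is smooth on $X$. A product of consecutive integers is non-negative, so $c_m\ge0$ and $u_k\ge x^k$.

Differentiating $x^ks^m=x^j(x^3-C)^m$ gives
$$\big((x^3-C)(x^ks^m)'\big)'=x^{k+1}\big[j(j-1)s^{m+1}+(6jm+3j+6m)s^m+9m^2s^{m-1}\big].$$
Since $6jm+3j+6m-k(k+2)=-j(j-1)-9m^2$, it follows that
$$L_k(x^ks^m)=x^{k+1}(1-s)\big[9m^2s^{m-1}-j(j-1)s^m\big].$$
By (7), the series for $L_ku_k$ telescopes to zero, and Step 1 applies.

The function $\kappa_k=2Vu_k'$ vanishes on $Z$. It is not identically zero, because $u_k\ge x^k$. So it is not constant, and the argument of Step 3 applies.

*Proof of (ii).* If $C>0$, every smooth complex line bundle on $X$ is isomorphic to the pullback of a unique $\mathcal O(\ell)$. The curvature of $B_{-\ell}$ is bounded, so after tensoring with it we may assume that the bundle is trivial. If $C=0$ it is already trivial. By averaging, we may write the curvature as $\Phi=dA$ with $A$ an invariant 1-form.

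*A potential exists.* Let $\xi$ generate $z\mapsto e^{it}z$, and put $\psi=A(\xi)$. Then $\psi$ vanishes on $Z$, and $\iota_\xi\Phi=-d\psi$. Since $\Phi$ has type $(1,1)$, we get $\iota_{-J\xi}\Phi=-d^c\psi$.

Let $\delta_t:X\to X$ be the holomorphic map induced by $z\mapsto tz$. Cartan's formula gives $t\frac d{dt}\delta_t^*\Phi=-dd^c\delta_t^*\psi$, so
$$\Phi=\delta_0^*\Phi-dd^c\int_0^1\frac{\delta_t^*\psi}{t}\,dt .$$
The integrand is smooth on $[0,1]\times X$ because $\delta_0^*\psi=0$. If $C=0$, then $\delta_0^*\Phi=0$. If $C>0$, then $\delta_0^*\Phi$ is the pullback of an exact real $(1,1)$-form on $\mathbb{CP}^2$, and such a form is $dd^c$ of a function by the $\partial\bar\partial$-lemma. In either case $\Phi=-dd^ch$ for a smooth invariant function $h$.

*Its components are multiples of the $u_k$.* The calculation of Step 1, with $h$ in place of $uF$, turns $\Phi\wedge\omega^2=0$ into
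$$\big((x^3-C)h'\big)'=\tfrac14x\,\Delta_0h.$$
For $F\in E_k$, the function $v(x)=\int_{\mathbb{CP}^2}h(x,\cdot)F$ therefore solves $L_kv=0$. Hence the Wronskian $(x^3-C)\,u_k^2\,(v/u_k)'$ is constant.

If this constant were nonzero, $v$ would be unbounded near $Z$: it would behave like $\log(x-C^{1/3})$ for $C>0$, and like $x^{-k-2}$ for $C=0$. Since $h$ is smooth, $v$ must be a multiple of $u_k$. Thus the $E_k$-component of $h(x,\cdot)$ is $u_k(x)F_k$ for some $F_k\in E_k$.

*Only finitely many occur.* We have $\Phi(\partial_x,\xi)=(2Vh')'$ and $|\partial_x|\,|\xi|=\frac12$. The growth hypothesis gives $(2Vh')'=O(x^{N-1})$. As $V\sim x$, two integrations give $h=O(x^N)$. Since $u_k\ge x^k$, we conclude that $F_k=0$ for $k>N$.

The term $u_0F_0$ is constant, so $\Phi=-\sum_{k=1}^N dd^c(u_kF_k)$. Because $X$ is simply connected, the curvature determines the connection up to gauge. Finally, the $E_k$-component of $\Phi(\partial_x,\xi)$ is $\kappa_k'F_k$, which determines $F_k$ for $k\geq1$. ∎
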